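\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{Tournaments That Need Many Voters: Beyond the Square-Root Barrier for the Majority Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost every tournament on $n$ alternatives needs $\Theta(n/\log n)$ voters to be induced by pairwise majority. This is proved by counting, which does not say what such tournaments look like. For concrete or highly symmetric tournaments, the known lower bounds stop at $\sqrt n$, and no linear inequality on majority margins can do better. In this paper, we give a method that passes this barrier by a polynomial factor.
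First, we construct in deterministic polynomial time weighted tournaments, with all weights equal to one, whose majority dimension exceeds $n^{1/2+\delta}$ for an absolute constant $\delta>0$.
Second, we show that there are circulant tournaments that need more than $n^{1/2+1/250}$ voters, whatever the margins are.
Finally, our first construction yields an explicit matrix with entries in $\{0,\pm1\}$ for which depth-two linear circuits with bounded coefficients need $n^{3/2+\delta}$ wires, improving on the classical exponent $3/2$.
The second construction is randomized, and a deterministic construction for unrestricted margins remains open.
\end{abstract}

\section{Introduction}

Every tournament is the majority relation of some electorate (McGarvey, 1953), and $\Theta(n/\log n)$ voters are necessary and sufficient in the worst case on $n$ alternatives (Stearns, 1959; Erd\H{o}s and Moser, 1964). Bachmeier et al.\ (2019) studied the least number of voters that induces a given tournament or weighted tournament, which they called its \emph{majority dimension}. Their main complexity questions have recently been answered. Kemeny's rule is NP-hard for three voters (Peters, 2026; Madarasi, 2026), and recognizing the majority digraphs of $k$ voters is NP-complete for every $k\ge3$ (Brandt and Frank, 2026).

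A more basic question is still wide open: \emph{which} tournaments need many voters? The concrete tournaments given by Bachmeier et al.\ that cannot be induced by $k$ voters have size exponential in $k$. For five voters, Chindelevitch and Harutyunyan (2026a,b) have found small examples by computer. For large $k$, the best examples come from discrepancy. A bound of Alon (2006) implies that the quadratic residue tournament on $n$ vertices needs $\Omega(\sqrt n/\log n)$ voters. This method cannot go further, because every tournament is induced by some electorate in which each margin is an $\Omega(1/\sqrt n)$ fraction of the voters (Alon, 2002). To our knowledge, no bound of larger order than $\sqrt n$ was known for any explicit family, even when all margins are required to equal one. Nor was it known whether any circulant tournament needs more than $O(\sqrt n)$ voters.

In this paper, we pass the square-root barrier in both settings. We begin by describing the barrier, and show that a tournament built from a Hadamard matrix really is induced by $O(\sqrt n)$ voters (Section~\ref{sec:barrier}). We then prove two necessary conditions on the margins of a small electorate (Section~\ref{sec:margins}). The first is the main new idea. It tests the margins against a matrix that is chosen after seeing the electorate. The coarse structure of the rankings is projected away, and their fine structure is controlled by a restricted isometry. The second condition limits how unevenly the margins can be distributed.

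In Section~\ref{sec:constructions}, we apply these conditions. We give an \emph{explicit} tournament such that every inducing profile has more than $n^{1/2+\delta}$ voters or has root-mean-square margin above $n^\delta$ (Theorem~\ref{thm:chirp}). In particular, its weighted majority dimension with unit weights exceeds $n^{1/2+\delta}$. Unit weights are the case in which the rules of Kemeny and Slater coincide. We then give \emph{circulant} tournaments of majority dimension above $n^{1/2+1/250}$, with no restriction on the margins (Theorem~\ref{thm:circulant}). We do not achieve both features at once, and the constant $\delta$ is very small. Section~\ref{sec:conclusion} summarizes the results and explains what is missing.

Our work is related to lower bounds for linear circuits with bounded coefficients (Nisan and Wigderson, 1995; Lokam, 2001). For depth two and matrices with bounded entries, the best explicit bound we are aware of is $\Omega(n^{3/2})$ (Pudl\'ak, 2000), and Corollary~\ref{cor:circuits} improves its exponent. We borrow several ideas from that area. Treating a few large gates as a perturbation of low rank goes back to Valiant (1977), and removing a subspace by orthogonal projection appears in the work of Raz (2003). Using random circulant matrices to pass a barrier for explicit ones follows Goldreich and Tal (2018). The restricted isometries we use are due to Bourgain et al.\ (2011) and to Rudelson and Vershynin (2008).

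\section{Preliminaries}

Let $V$ be a set of $n$ alternatives. A \emph{profile} $R$ is a list of $k$ linear orders on $V$, one for each voter. Its \emph{margin matrix} $M_R$ has as its entry $M_R(x,y)$ the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. The profile \emph{induces} a tournament $T$ if $M_R(x,y)\ge1$ for every arc $x\to y$. The \emph{majority dimension} $\dim(T)$ is the least number of voters in a profile that induces $T$.

Let $A_T$ be the skew-symmetric matrix with $A_T(x,y)=1$ for every arc $x\to y$. We write $\dim_1(T)$ for the least number of voters in a profile with $M_R=A_T$. This is the majority dimension of the weighted tournament in which all arcs of $T$ have weight one. A family of tournaments is \emph{explicit} if its member on $n$ vertices can be computed deterministically in time polynomial in $n$. A tournament on $\Z_n$ is \emph{circulant} if the arc between $x$ and $y$ depends only on $y-x$.

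For a vector $a$, $\|a\|$ is the Euclidean norm, and $a$ is \emph{$s$-sparse} if it has at most $s$ nonzero entries. For a matrix $A$, we write $\|A\|$, $\|A\|_F$, and $\|A\|_*$ for the operator, Frobenius, and trace norms. For both vectors and matrices, $\|\cdot\|_1$ is the sum of the absolute values of the entries. We put $\ip{A,B}=\sum_{x,y}A(x,y)B(x,y)$, so that $|\ip{A,B}|$ is at most $\|A\|_F\|B\|_F$ and at most $\|A\|_*\|B\|$. The entrywise imaginary part of $A$ satisfies $\|\im A\|\le\|A\|$. The \emph{root-mean-square margin} of a profile is
\[
\rho(R)=\|M_R\|_F/n .
\]
Logarithms are to base two.

A \emph{decomposition} of a matrix $M$ is an expression $M=\sum_j a_jb_j^{\mathsf T}$, where the $a_j$ and $b_j$ are complex vectors whose entries have modulus at most one. Its \emph{size} is the total number of nonzero entries in all these vectors. A matrix $\Phi\in\C^{m\times n}$ is \emph{$s$-bounded} if
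\[
\|\Phi a\|^2\le 2\|a\|^2\quad\text{for all $s$-sparse $a\in\C^n$.}
\]
This is the upper half of the restricted isometry property. Finally, for a real matrix $H$, let $\cut_q(H)$ be the maximum of $|\alpha^{\mathsf T}H\beta|$ over all $q$-sparse vectors $\alpha,\beta$ with entries in $[-1,1]$.

\section{The Square-Root Barrier}\label{sec:barrier}

The usual way to show that a given tournament needs many voters is to put weights on its arcs and to prove that no single ranking agrees with much more than half of the weight. The best bound of this kind is determined by the \emph{predictability} of the tournament (Shepardson and Tovey, 2009). The following version of the theorem of Alon (2002) shows that no linear inequality on margins rules out $12\sqrt n$ voters, even for unit weights.

\begin{lemma}\label{lem:barrier}
For every tournament $T$ on $n$ vertices, $A_T/(12\sqrt n)$ lies in the convex hull $\mathcal P$ of the margin matrices of single voters.
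\end{lemma}

\begin{proof}
The set $\mathcal P$ is symmetric about the origin. For disjoint $A,B\subseteq V$, it contains $\one_A\one_B^{\mathsf T}-\one_B\one_A^{\mathsf T}$. To see this, let one voter rank $A$, then $B$, then the rest, and let another rank the rest, then $A$, then $B$, with each of the three parts in reverse order.

Let $W$ be a real skew-symmetric matrix. A random partition shows that $V=X\cup Y$ for some disjoint $X,Y$ with $\sum_{X\times Y}|W(x,y)|\ge\|W\|_1/4$. Choose signs $\beta_y$ on $Y$ at random and then signs $\alpha_x$ on $X$ optimally. By Khintchine's inequality and Cauchy--Schwarz, some choice has $\alpha^{\mathsf T}W\beta\ge\|W\|_1/(4\sqrt{2n})$. One of the four rectangles $A\times B$ on which both signs are constant contributes at least a quarter of this. Hence
\[
\max_{P\in\mathcal P}\ip{W,P}\ge\frac{\|W\|_1}{8\sqrt{2n}}\ge\frac{\ip{W,A_T}}{12\sqrt n},
\]
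and the claim follows from the separation theorem.
\end{proof}

Counting meets the same barrier on circulant tournaments. Their restrictions to a fixed set of $r$ vertices number at most $2^{\min\{n,r^2\}}$, while there are $(r!)^k$ profiles on that set. Comparing these numbers gives at most $O(\sqrt n/\log n)$ voters, whichever $r$ is chosen.

The barrier is not only a defect of these two methods. Tournaments built from orthogonal sign matrices can have small dimension.

\begin{example}
Let $q$ be a power of two and let $X$ and $Y$ be copies of $\F_q^2$, so that $n=2q^2$. Put $\omega(x,y)=\mathrm{Tr}(x_1y_2+x_2y_1)\in\F_2$. Let $T$ be transitive on $X$ and on $Y$, and let $x\to y$ for $x\in X$ and $y\in Y$ if and only if $\omega(x,y)=0$. The arcs between $X$ and $Y$ form a Walsh--Hadamard matrix. Nevertheless, $\dim_1(T)\le 2q+3$.

Start with one voter who agrees with $T$ on $X$ and on $Y$ and ranks $X$ above $Y$. Let $L$ be one of the $q+1$ lines through the origin of $\F_q^2$. For $x,y\in z+L$ we have $\omega(x,y)=\omega(x,z)+\omega(z,y)$. So the pairs with $x-y\in L$ and $\omega(x,y)=1$ form a vertex-disjoint union of complete bipartite graphs. Two voters can give $y$ a margin of two over $x$ on exactly these pairs and cancel on all others (Erd\H{o}s and Moser, 1964). Every pair with $\omega(x,y)=1$ is treated exactly once.
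\end{example}

\section{Margin Matrices of Few Voters}\label{sec:margins}

In this section, we derive necessary conditions on $M_R$. They all start from the standard dyadic splitting of a linear order.

\begin{lemma}\label{lem:dyadic}
Let $M$ be the margin matrix of $k$ voters and let $\gamma=k\lceil\log n\rceil$. Then $M$ has a decomposition of size at most $2\gamma n$. Moreover, $\|M\|_*\le\gamma n$, and there are real vectors $u_x,v_y$ of squared norm at most $\gamma$ with $M(x,y)=u_x\cdot v_y$.
\end{lemma}

\begin{proof}
Split a voter's ranking into an upper half $I$ and a lower half $J$. The comparisons between the halves contribute $\one_I\one_J^{\mathsf T}-\one_J\one_I^{\mathsf T}$. Recurse on $I$ and on $J$, to depth at most $\lceil\log n\rceil$. Summing over all voters gives $M=\sum_ja_jb_j^{\mathsf T}$ with entries in $\{0,\pm1\}$, where every alternative lies in the support of at most $\gamma$ of the $a_j$ and at most $\gamma$ of the $b_j$. Take $u_x=(a_j(x))_j$ and $v_y=(b_j(y))_j$. Finally, $\|M\|_*\le\sum_j\|a_j\|\|b_j\|\le\gamma n$.
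\end{proof}

\subsection{Coarse and Fine Comparisons}

The terms of a decomposition with large support are few, so they can be removed by a projection of small rank. In general, such a projection could increase the effect of the remaining sparse terms. We avoid this by projecting inside a factorization $\Phi^*\Phi$ of the test matrix, where sparse vectors are already short.

\begin{lemma}\label{lem:frame}
Let $\Phi\in\C^{m\times n}$ be $s$-bounded and let $M$ have a decomposition of size $w$. Then there is an orthogonal projection $\Pi$ on $\C^m$ of rank at most $w/s$ such that
\[
|\ip{M,\Phi^*\Phi}|\le w+\|M\|_F\,\|\Pi\Phi\Phi^*\Pi\|_F .
\]
\end{lemma}

\begin{proof}
Write $M=\sum_ja_jb_j^{\mathsf T}$ and call one of the vectors $a_j,b_j$ \emph{large} if it is not $s$-sparse. There are at most $w/s$ large vectors. Let $\Pi$ project onto the span of the vectors $\Phi\overline{a_j}$ with $a_j$ large and $\Phi b_j$ with $b_j$ large. Put $W=\Phi^*(I-\Pi)\Phi$. Then
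\[
\ip{M,W}=\sum_j(\Phi\overline{a_j})^*(I-\Pi)\,\Phi b_j .
\]
The $j$th term vanishes if $a_j$ or $b_j$ is large. Otherwise, its modulus is at most $2\|a_j\|\|b_j\|\le\|a_j\|^2+\|b_j\|^2$, which is at most the number of nonzero entries of $a_j$ and $b_j$. Hence $|\ip{M,W}|\le w$.

It remains to bound $|\ip{M,\Phi^*\Pi\Phi}|\le\|M\|_F\|\Phi^*\Pi\Phi\|_F$. By cyclicity of the trace, $\|\Phi^*\Pi\Phi\|_F=\|\Pi\Phi\Phi^*\Pi\|_F$.
\end{proof}

To see the gain, suppose that the columns of $\Phi$ are unit vectors whose inner products have modulus about $1/\sqrt m$. If $M$ follows the signs of these inner products, the left-hand side is about $n^2/\sqrt m$. When the last term is negligible, we obtain about $n/\sqrt m$ voters, which is more than $\sqrt n$ as soon as $m$ is smaller than $n$. Lemma~\ref{lem:barrier} does not apply, because $W$ depends on the profile.

\subsection{Large Margins}

The last term in Lemma~\ref{lem:frame} grows with the root-mean-square margin. The next lemma bounds this quantity when small rectangles of the tournament are balanced. It combines the spectral bound used by Forster (2002) with a count of four-cycles. Balla et al.\ (2025) also derive dense rectangles from a small factorization norm.

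\begin{lemma}\label{lem:large}
Let $R$ be a profile of $k$ voters and let $\gamma=k\lceil\log n\rceil$. Let $\eta>0$ and let $H$ be a real matrix with $M_R(x,y)H(x,y)\ge\eta|M_R(x,y)|$ for all $x,y$. Then, for every positive integer $q\ge\|H\|/\eta$,
\[
\rho(R)^6\le\frac{8\gamma^6\,\|H\|\cut_q(H)}{\eta^2n^3}.
\]
\end{lemma}

\begin{proof}
Write $M=M_R$ and $D=\cut_q(H)$. Let $N(x,y)=M(x,y)H(x,y)/\gamma$ and $Q(x,y)=|M(x,y)|/\gamma$. The entries of $Q$ lie in $[0,1]$, and $Q\le N/\eta$ entrywise.

Take the vectors $u_x,v_y$ of Lemma~\ref{lem:dyadic}. For real $\alpha,\beta$, expanding $u_x\cdot v_y$ in coordinates and using Cauchy--Schwarz gives
\[
\gamma|\alpha^{\mathsf T}N\beta|\le\|H\|\Big(\sum_x\alpha_x^2\|u_x\|^2\Big)^{1/2}\Big(\sum_y\beta_y^2\|v_y\|^2\Big)^{1/2}\le\gamma\|H\|\|\alpha\|\|\beta\| .
\]
Since $Q$ is nonnegative, it follows that $\|Q\|\le\|H\|/\eta\le q$. The real Grothendieck inequality, whose constant is less than two (Krivine, 1979), gives $\one_A^{\mathsf T}N\one_B\le2D$ whenever $|A|,|B|\le q$. Thus $\one_A^{\mathsf T}Q\one_B\le2D/\eta$ for such sets.

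Let $a\in[0,1]^V$. Sort its entries in decreasing order and cut them into blocks $A_1,A_2,\dots$ of size $q$, the last possibly smaller. If $\alpha_i$ is the largest entry in $A_i$, then $a\le\sum_i\alpha_i\one_{A_i}$ and $\sum_i\alpha_i\le1+\|a\|_1/q$. Therefore, for all $a,b\in[0,1]^V$,
\begin{equation}\label{eq:local}
a^{\mathsf T}Qb\le\frac{2D}{\eta}\Big(1+\frac{\|a\|_1}{q}\Big)\Big(1+\frac{\|b\|_1}{q}\Big).
\end{equation}

Let $r=Q\one$ and $c=Q^{\mathsf T}\one$ be the vectors of row and column sums. Both have norm at most $q\sqrt n$. Applying \eqref{eq:local} to column $y'$ and row $x'$ of $Q$, we obtain
\begin{align*}
\tr\big((QQ^{\mathsf T})^2\big)&=\sum_{x',y'}Q(x',y')\sum_{x,y}Q(x,y')Q(x,y)Q(x',y)\\
&\le\frac{2D}{\eta}\,(\one+r/q)^{\mathsf T}Q\,(\one+c/q)\le\frac{8nD\|H\|}{\eta^2}.
\end{align*}
Let $\sigma_i$ be the singular values of $M$. Then $\sum_i\sigma_i^4=\tr((MM^{\mathsf T})^2)\le\gamma^4\tr((QQ^{\mathsf T})^2)$, and $\sum_i\sigma_i\le\gamma n$ by Lemma~\ref{lem:dyadic}. H\"older's inequality now gives
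\[
\|M\|_F^6\le\Big(\sum_i\sigma_i\Big)^2\sum_i\sigma_i^4\le\frac{8\gamma^6n^3D\|H\|}{\eta^2}.\qedhere
\]
\end{proof}

\section{Tournaments of Large Majority Dimension}\label{sec:constructions}

We now give the two constructions. In both, the arcs follow the imaginary part of a Gram matrix $\Phi^*\Phi$, which is skew-symmetric. Throughout, $n$ is sufficiently large.

\subsection{Chirp Tournaments}

For a prime $p$, write $e_p(t)=e^{2\pi it/p}$. The \emph{chirp} of a pair $x=(a,b)\in\F_p^2$ is the unit vector
\[
\varphi_x=p^{-1/2}\big(e_p(at^2+bt)\big)_{t\in\F_p}.
\]
We use the following part of Theorem~1 of Bourgain et al.\ (2011). The form of the columns and the bound on the number of first coordinates are given in their Section~2.

\begin{lemma}[Bourgain et al., 2011]\label{lem:bdfkk}
There is a constant $0<\varepsilon\le1/100$ with the following property. For every sufficiently large prime $p$ and every $n$ with $p\le n\le p^{1+\varepsilon}$, one can compute in polynomial time a set $V\subseteq\F_p^2$ of size $n$, with at most $p^{1/100}$ distinct first coordinates, such that the matrix with columns $\varphi_x$, $x\in V$, is $\lfloor p^{1/2+\varepsilon}\rfloor$-bounded.
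\end{lemma}

Given $n$, let $p$ be the least prime with $p\equiv1\pmod4$ and $p\ge n^{1-\varepsilon/3}$. Then $p\le2n^{1-\varepsilon/3}$ and $4p\le n\le p^{1+\varepsilon}$. Let $V$ and $\Phi$ be the set and the matrix of Lemma~\ref{lem:bdfkk}, and put $G=\Phi^*\Phi$.

Consider $x=(a,b)$ and $y=(a',b')$ in $V$. If $a=a'$, then $G(x,y)$ is $1$ for $x=y$ and $0$ otherwise. If $a\ne a'$, the evaluation of quadratic Gauss sums gives
\begin{equation}\label{eq:gauss}
G(x,y)=\frac{\chi(a-a')}{\sqrt p}\,e_p\big(h(x,y)\big),\qquad h(x,y)=\frac{(b-b')^2}{4(a-a')}\in\F_p,
\end{equation}
where $\chi$ is the Legendre symbol. The \emph{chirp tournament} $T_n$ on $V$ has the arc $x\to y$ if $\im G(x,y)>0$. Pairs with $\im G(x,y)=0$ are oriented lexicographically. By \eqref{eq:gauss}, an arc is determined by a Legendre symbol and by comparing a residue with $p/2$. So the family $T_n$ is explicit.

\begin{lemma}\label{lem:chirp}
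Let $\delta=\varepsilon/10$. Let $M$ be a real skew-symmetric matrix with $M(x,y)\ge1$ for every arc $x\to y$ of $T_n$, and suppose that $\|M\|_F\le n^{1+\delta}$. Then every decomposition of $M$ has size greater than $n^{3/2+\delta}\log^2n$.
\end{lemma}

\begin{proof}
We first bound $\ip{M,G}$ from below. Let $n_a\le p$ be the number of vertices with first coordinate $a$. For fixed $a\ne a'$, the number $e_p(2h(x,y))$ equals $e_p(-bb'/(a-a'))$ times a phase depending on $b$ and a phase depending on $b'$. The $p\times p$ Fourier matrix has norm $\sqrt p$, so the sum of $e_p(2h(x,y))$ over the corresponding pairs of vertices has modulus at most $\sqrt{p\,n_an_{a'}}$. The sum over all pairs with $a\ne a'$ thus has modulus at most
\[
\sqrt p\,\Big(\sum_a\sqrt{n_a}\Big)^2\le p^{1/2+1/100}\,n\le pn .
\]
There are at least $n^2-pn$ such ordered pairs. From $\sin^2\theta=(1-\cos2\theta)/2$ we get
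\[
\|\im G\|_F^2\ge\frac{n^2-2pn}{2p}\ge\frac{n^2}{4p}.
\]
The entries of $\im G$ have modulus at most $p^{-1/2}$, and their signs agree with those of $M$. Hence
\[
|\ip{M,G}|\ge\ip{M,\im G}\ge\|\im G\|_1\ge\frac{n^2}{4\sqrt p}.
\]

For the upper bound, let $C=\Phi\Phi^*$. We have $\tr C=n$ and $\|C\|_F^2=\|G\|_F^2\le n+n^2/p$, so $\|C-(n/p)I\|_F^2\le n$. Every orthogonal projection $\Pi$ of rank $r$ therefore satisfies
\[
\|\Pi C\Pi\|_F\le(n/p)\sqrt r+\sqrt n .
\]
Suppose that $M$ has a decomposition of size $w\le n^{3/2+\delta}\log^2n$. Apply Lemma~\ref{lem:frame} with $s=\lfloor p^{1/2+\varepsilon}\rfloor$ and divide by $n^2/\sqrt p$. This gives
\[
\frac14\le\frac{w\sqrt p}{n^2}+n^\delta\sqrt{\frac{w}{sp}}+n^\delta\sqrt{\frac pn}.
\]
We have $p/n\le2n^{-\varepsilon/3}$ and $sp\ge\frac12n^{(1-\varepsilon/3)(3/2+\varepsilon)}\ge\frac12n^{3/2+\varepsilon/3}$. So each of the three terms is $O(n^{3\delta/2-\varepsilon/6}\log^2n)$. Since $3\delta/2<\varepsilon/6$, this tends to zero, a contradiction.
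\end{proof}

\begin{theorem}\label{thm:chirp}
There is a constant $\delta>0$ such that, for all sufficiently large $n$, every profile that induces the explicit tournament $T_n$ has more than $n^{1/2+\delta}$ voters or root-mean-square margin greater than $n^\delta$. In particular,
\[
\dim_1(T_n)>n^{1/2+\delta}.
\]
\end{theorem}

\begin{proof}
Suppose that $R$ induces $T_n$ with $k\le n^{1/2+\delta}$ voters and $\rho(R)\le n^\delta$. By Lemma~\ref{lem:dyadic}, $M_R$ has a decomposition of size at most $2kn\lceil\log n\rceil\le n^{3/2+\delta}\log^2n$. This contradicts Lemma~\ref{lem:chirp}. If $M_R=A_{T_n}$, then $\rho(R)\le1$.
\end{proof}

Lemma~\ref{lem:chirp} does not use the special form of the decompositions that come from voters. It therefore applies to \emph{linear circuits}, in which each gate computes a linear combination of its inputs, with one coefficient on each wire.

\begin{corollary}\label{cor:circuits}
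For all sufficiently large $n$, every depth-two linear circuit over $\C$ that has coefficients of modulus at most one and computes the map $z\mapsto A_{T_n}z$ has more than $n^{3/2+\delta}$ wires.
\end{corollary}

\begin{proof}
Subdivide every wire that joins an input directly to an output, which at most doubles the number of wires. For each middle gate $j$, let $b_j$ and $a_j$ list the coefficients on its incoming and outgoing wires. Then $A_{T_n}=\sum_ja_jb_j^{\mathsf T}$ is a decomposition whose size is at most the number of wires. Apply Lemma~\ref{lem:chirp}.
\end{proof}

\subsection{Circulant Tournaments}

To dispense with the bound on the margins, we need a matrix that is $s$-bounded for almost linear $s$, and a tournament to which Lemma~\ref{lem:large} applies. We obtain both from a random sum of sines. In this subsection, $\lesssim$ and $\gtrsim$ hide factors polynomial in $\log n$.

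Let $n$ be odd, let $P=\{1,\dots,(n-1)/2\}$, and put
\[
c=\frac1{120},\qquad m=\lceil n^{1-c}\rceil,\qquad \eta=n^{-c/2}.
\]
Draw $\xi_1,\dots,\xi_m\in\Z_n$ independently and uniformly, and define
\[
\Phi(j,x)=\frac{e^{2\pi i\xi_jx/n}}{\sqrt m},\qquad f(z)=\frac1{\sqrt m}\sum_{j=1}^m\sin\frac{2\pi\xi_jz}{n}.
\]
For each $z\in P$ independently, round $f(z)$ at random to one of the two neighboring \emph{odd} multiples of $\eta$, so that the result $g(z)$ has expectation $f(z)$. Put $g(-z)=-g(z)$ and $g(0)=0$. The circulant tournament $S_n$ has the arc $x\to y$ if $g(y-x)>0$.

Write $F(x,y)=f(y-x)$ and $H(x,y)=g(y-x)$. Then $F=\sqrt m\,\im(\Phi^*\Phi)$, and the rounding ensures that $|H(x,y)|\ge\eta$ for all $x\ne y$. We use the following theorem of Rudelson and Vershynin (2008), in the form given by Foucart and Rauhut (2013, Theorem~12.31).

\begin{lemma}[Rudelson and Vershynin, 2008]\label{lem:rv}
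There is a constant $C$ such that, if $0<\theta<1$ and $m\ge C\theta^{-2}s\log^4n$, then with probability at least $1-1/n$ every $s\times s$ principal submatrix of $\Phi^*\Phi-I$ has operator norm at most $\theta$.
\end{lemma}

The next lemma collects the properties of the construction. The subsampling step in part~(d) is in the spirit of the analysis of random Cayley graphs by Alon and Orlitsky (1995).

\begin{lemma}\label{lem:random}
Let $s=\lfloor m/\log^5n\rfloor$, $t=\lceil n^{1/4+c/2}\log n\rceil$, and $q=t^2$. With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(a)] $\Phi$ is $s$-bounded and $\|\Phi\|^2\le240\,n/m$.
\item[(b)] $\|H\|_1\gtrsim n^2$.
\item[(c)] $\|H-F\|\lesssim n^{1/2-c/2}$ and $\|H\|=O(n^{1/2+c/2})$.
\item[(d)] $\cut_q(H)\lesssim n^{7/8+5c/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is Lemma~\ref{lem:rv} with $\theta=1/2$. The $(j,j')$ entry of $\Phi\Phi^*$ is $n/m$ if $\xi_j=\xi_{j'}$ and zero otherwise. So $\|\Phi\|^2$ is $n/m$ times the largest multiplicity of a frequency. The probability that some frequency occurs $240$ times is at most $n(m/n)^{240}=o(1)$.

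(b) Call $j$ \emph{isolated} if $\xi_j\ne0$ and $\xi_{j'}\ne\pm\xi_j$ for all $j'\ne j$. Each $j$ fails to be isolated with probability at most $2m/n=o(1)$. By Markov's inequality, at least $m/2$ indices are isolated with probability $1-o(1)$. The functions $z\mapsto\sin(2\pi\xi z/n)$ with $\xi\in P$ are orthogonal and have squared norm $n/2$, so in that case $\sum_zf(z)^2\ge n/4$.

Each $f(z)$ is a sum of $m$ independent symmetric terms of modulus at most $m^{-1/2}$. By Hoeffding's inequality, $\max_z|f(z)|\le3\sqrt{\ln n}$ with probability $1-o(1)$. Hence $\sum_z|f(z)|\ge n/(12\sqrt{\ln n})$. Since $|g(z)-f(z)|\le2\eta$, the claim follows.

(c) Condition on the frequencies and put $d=g-f$. The values $d(z)$ with $z\in P$ are independent, have mean zero, and each lies in an interval of length $2\eta$. Since $d$ is odd, Hoeffding's inequality gives, for every real vector $v$ and every $\lambda>0$,
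\begin{equation}\label{eq:hoeffding}
\Pr\Big[\Big|\sum_zv(z)d(z)\Big|>\lambda\eta\|v\|\Big]\le2e^{-\lambda^2/4}.
\end{equation}
The singular values of the circulant matrix $H-F$ are $|\sum_zd(z)\sin(2\pi\xi z/n)|$ for $\xi\in\Z_n$. By \eqref{eq:hoeffding} with $\lambda^2=12\ln n$, all of them are at most $\eta\sqrt{12n\ln n}$ with probability $1-o(1)$. Moreover, $\|F\|\le\sqrt m\,\|\Phi\|^2=O(n^{1/2+c/2})$ by~(a).

(d) Apply Lemma~\ref{lem:rv} to submatrices of order $2q$, with $\theta=(2Cq\log^4n/m)^{1/2}<1$. Since $F=\sqrt m\,\im(\Phi^*\Phi-I)$, we get
\[
\cut_q(F)\le\sqrt m\,\theta q\lesssim q^{3/2}.
\]

It remains to treat $H-F$. For $t$-element sets $A',B'\subseteq\Z_n$ with signs $\alpha$ on $A'$ and $\beta$ on $B'$, let $v(z)$ be the sum of $\alpha_x\beta_y$ over the pairs $(x,y)\in A'\times B'$ with $y-x=z$. There are at most $(2n)^{2t}$ choices of the sets and signs. By \eqref{eq:hoeffding} with $\lambda^2=12t\ln(2n)$, with probability $1-o(1)$ all of them satisfy
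\begin{equation}\label{eq:small}
\Big|\sum_{x\in A',\,y\in B'}\alpha_x\beta_y\,d(y-x)\Big|\le\lambda\eta\|v\| .
\end{equation}

Assume this event. The maximum defining $\cut_q(H-F)$ is attained by sign vectors $\alpha,\beta$ on two sets $A,B$ of size $q=t^2$. Choose $t$-element subsets $A'\subseteq A$ and $B'\subseteq B$ uniformly and independently. The sum in \eqref{eq:small} then has expectation $\alpha^{\mathsf T}(H-F)\beta/t^2$.

Next, $\|v\|^2$ is at most the number of solutions of $y-x=y'-x'$ with $x,x'\in A'$ and $y,y'\in B'$. There are $t^2$ solutions with $x=x'$. The other solutions have $x\ne x'$ and $y\ne y'$. There are at most $q^3=t^6$ of these in $A$ and $B$, and each survives the sampling with probability at most $t^{-4}$. Thus the expectation of $\|v\|^2$ is at most $2t^2$, and
\[
\cut_q(H-F)\le t^2\cdot\lambda\eta\cdot\sqrt2\,t\lesssim\eta\,q^{7/4}.
\]
Since $q\lesssim n^{1/2+c}$, both $q^{3/2}$ and $\eta q^{7/4}$ are $\lesssim n^{7/8+5c/4}$.
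\end{proof}

\begin{theorem}\label{thm:circulant}
For every sufficiently large odd $n$, there is a circulant tournament on $n$ vertices whose majority dimension is greater than $n^{1/2+1/250}$. The random tournament $S_n$ has this property with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Assume the conclusions of Lemma~\ref{lem:random} and put $\kappa=1/250$. Suppose that a profile $R$ with $k\le n^{1/2+\kappa}$ voters induces $S_n$. Write $M=M_R$, $\rho=\rho(R)$, and $\gamma=k\lceil\log n\rceil\lesssim n^{1/2+\kappa}$.

We first bound the margins. Off the diagonal, $M$ and $H$ have the same signs and $|H(x,y)|\ge\eta$. By~(c), we have $q\ge n^{1/2+c}\log^2n\ge\|H\|/\eta$. So Lemma~\ref{lem:large} applies, and with (c) and~(d) it gives
\[
\rho^6\lesssim n^{6\kappa}\cdot n^{1/2+c/2}\cdot n^{7/8+5c/4}\cdot n^{c}.
\]
That is,
\begin{equation}\label{eq:rho}
\rho^2\lesssim n^{11/24+2\kappa+11c/12}.
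\end{equation}

Next, we bound $\ip{M,F}$ from below. All margins have modulus at least one, so $\ip{M,H}\ge\|H\|_1\gtrsim n^2$ by~(b). Lemma~\ref{lem:dyadic} and (c) give
\[
|\ip{M,H-F}|\le\gamma n\|H-F\|\lesssim n^{2+\kappa-c/2}.
\]
Since $\kappa<c/2$, it follows that $\ip{M,F}\gtrsim n^2$.

Finally, we bound $\ip{M,F}$ from above. By Lemma~\ref{lem:dyadic}, $M$ has a decomposition of size $w\lesssim n^{3/2+\kappa}$. The projection of Lemma~\ref{lem:frame} satisfies $\|\Pi\Phi\Phi^*\Pi\|_F\le\|\Phi\|^2\sqrt{w/s}$. Using (a) and $s\gtrsim m$, we obtain
\[
\frac{\ip{M,F}}{n^2}\le\frac{\sqrt m\,|\ip{M,\Phi^*\Phi}|}{n^2}\lesssim\frac{w\sqrt m}{n^2}+\sqrt{\frac{\rho^2w}{m^2}} .
\]
The first term is $\lesssim n^{\kappa-c/2}$. By \eqref{eq:rho},
\[
\frac{\rho^2w}{m^2}\lesssim n^{-1/24+3\kappa+35c/12},
\]
and $3\kappa+35c/12<0.037<1/24$. Both terms are thus bounded by a fixed negative power of $n$. This contradicts $\ip{M,F}\gtrsim n^2$.
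\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

\begin{table}[tb]
\centering
\begin{tabular}{llcc}
\toprule
Tournaments & Margins & Previous exponent & This paper\\
\midrule
Explicit & all equal to one & $1/2$ & $1/2+\delta$\\
Explicit & root mean square at most $n^\delta$ & $1/2$ & $1/2+\delta$\\
Circulant & unrestricted & $1/2$ & $1/2+1/250$\\
Explicit & unrestricted & $1/2$ & open\\
\bottomrule
\end{tabular}
\caption{Exponents of $n$ in lower bounds on the number of voters.}
\label{tbl:results}
\end{table}

Linear inequalities cannot show that a tournament needs more than $O(\sqrt n)$ voters. We obtained polynomially larger bounds by letting the test matrix depend on the profile and by controlling the effect of this choice with a restricted isometry. The results are listed in Table~\ref{tbl:results}.

Three problems seem particularly worthwhile. The first is the last row of the table. For about $\sqrt n$ voters and an $s$-bounded matrix with almost $n$ rows, Lemma~\ref{lem:frame} is effective when $\rho(R)^2$ is well below $s/\sqrt n$. In our application, Lemma~\ref{lem:large} only pushes $\rho(R)^2$ slightly below $\sqrt n$. So the argument needs $s$ to be close to $n$, and we know no deterministic construction with this property. K\"ummerle and Mixon (2026) recently obtained explicit restricted isometries with $m$ rows and sparsity $m^{2/3-o(1)}$. It would be interesting to know whether their matrices give a reasonable value of $\delta$ in Theorem~\ref{thm:chirp}.

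The second problem is whether quadratic residue tournaments need $n^{1/2+\Omega(1)}$ voters. Our method uses a test matrix of rank much smaller than $n$, and we do not know one for them. The third is to determine the largest majority dimension of a circulant tournament, which now lies between $n^{1/2+1/250}$ and $O(n/\log n)$.

\begin{thebibliography}{99}

\bibitem{} N.~Alon (2002). Voting paradoxes and digraphs realizations. \emph{Advances in Applied Mathematics}, 29(1):126--135.

\bibitem{} N.~Alon (2006). Ranking tournaments. \emph{SIAM Journal on Discrete Mathematics}, 20(1):137--142.

\bibitem{} N.~Alon and A.~Orlitsky (1995). Repeated communication and Ramsey graphs. \emph{IEEE Transactions on Information Theory}, 41(5):1276--1289.

\bibitem{} G.~Bachmeier, F.~Brandt, C.~Geist, P.~Harrenstein, K.~Kardel, D.~Peters, and H.~G. Seedig (2019). $k$-majority digraphs and the hardness of voting with a constant number of voters. \emph{Journal of Computer and System Sciences}, 105:130--157. arXiv:1704.06304.

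\bibitem{} I.~Balla, L.~Hambardzumyan, and I.~Tomon (2025). Factorization norm and an inverse theorem for MaxCut. In \emph{Proceedings of the 66th FOCS}.

\bibitem{} J.~Bourgain, S.~J. Dilworth, K.~Ford, S.~Konyagin, and D.~Kutzarova (2011). Explicit constructions of RIP matrices and related problems. \emph{Duke Mathematical Journal}, 159(1):145--185. arXiv:1008.4535.

\bibitem{} F.~Brandt and F.~Frank (2026). Recognizing $k$-inducible digraphs is NP-complete. arXiv:2611.27965.

\bibitem{} L.~Chindelevitch and A.~Harutyunyan (2026a). Tournaments determined by three and five voters. arXiv:2607.26690.

\bibitem{} L.~Chindelevitch and A.~Harutyunyan (2026b). Tournaments not inducible by five voters. arXiv:2609.13924.

\bibitem{} P.~Erd\H{o}s and L.~Moser (1964). On the representation of directed graphs as unions of orderings. \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences}, 9:125--132.

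\bibitem{} J.~Forster (2002). A linear lower bound on the unbounded error probabilistic communication complexity. \emph{Journal of Computer and System Sciences}, 65(4):612--625.

\bibitem{} S.~Foucart and H.~Rauhut (2013). \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser.

\bibitem{} O.~Goldreich and A.~Tal (2018). Matrix rigidity of random Toeplitz matrices. \emph{Computational Complexity}, 27(2):305--350.

\bibitem{} J.-L. Krivine (1979). Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Advances in Mathematics}, 31(1):16--30.

\bibitem{} C.~K\"ummerle and D.~G. Mixon (2026). Explicit restricted isometries with $k=m^{2/3-o(1)}$. arXiv:2611.14475.

\bibitem{} S.~V. Lokam (2001). Spectral methods for matrix rigidity with applications to size-depth trade-offs and communication complexity. \emph{Journal of Computer and System Sciences}, 63(3):449--473.

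\bibitem{} P.~Madarasi (2026). The complexity of Kemeny aggregation with three rankings. arXiv:2607.28588.

\bibitem{} D.~C. McGarvey (1953). A theorem on the construction of voting paradoxes. \emph{Econometrica}, 21(4):608--610.

\bibitem{} N.~Nisan and A.~Wigderson (1995). On the complexity of bilinear forms. In \emph{Proceedings of the 27th STOC}, pages 723--732.

\bibitem{} D.~Peters (2026). Kemeny rank aggregation is NP-hard for three voters. arXiv:2607.25540.

\bibitem{} P.~Pudl\'ak (2000). A note on the use of determinant for proving lower bounds on the size of linear circuits. \emph{Information Processing Letters}, 74(5--6):197--201.

\bibitem{} R.~Raz (2003). On the complexity of matrix product. \emph{SIAM Journal on Computing}, 32(5):1356--1369.

\bibitem{} M.~Rudelson and R.~Vershynin (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Communications on Pure and Applied Mathematics}, 61(8):1025--1045.

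\bibitem{} D.~Shepardson and C.~A. Tovey (2009). Smallest tournament not realizable by $\frac23$-majority voting. \emph{Social Choice and Welfare}, 33(3):495--503.

\bibitem{} R.~Stearns (1959). The voting problem. \emph{American Mathematical Monthly}, 66(9):761--763.

\bibitem{} L.~G. Valiant (1977). Graph-theoretic arguments in low-level complexity. In \emph{Proceedings of the 6th MFCS}, pages 162--176.

\end{thebibliography}

\end{document}
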